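\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Circ}{\mathrm{Circ}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}

\title{A short proof of the phase transition\\ for Bargmann-Fock percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
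Let $f$ be the planar Bargmann-Fock field. A theorem of Rivera and Vanneuville states that $\{f\geq -p\}$ has a.s.\ a unique unbounded component when $p>0$, and a.s.\ none when $p\leq 0$. We give a short proof of both halves of this theorem, and of the exponential estimate on crossing probabilities that goes with it. The main step is a second moment computation over the translates of a crossing event. It yields a sharp threshold without any geometric information on pivotal points. No result from percolation theory is assumed, and the field is never differentiated.
\end{abstract}

\tableofcontents

\section{Main results}\label{s.main}

The \textbf{Bargmann-Fock field} is the a.s.\ continuous centered Gaussian field $f$ on $\R^2$ such that
\[
\E[f(x)f(y)]=\kappa(x-y),\qquad \kappa(x)=e^{-|x|^2/2}\,.
\]
Its law is preserved by the isometries of the plane and by $f\mapsto -f$. We are concerned with the connectivity of the \textbf{excursion sets} $\calD_p=\{f\geq -p\}$, $p\in\R$.

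It follows from the work of Alexander~\cite{Ale96} that the components of $\calD_0$ are bounded. Beffara and Gayet~\cite{BG17} later established box-crossing estimates at this level (see also~\cite{RV19}). Building on these estimates, Rivera and Vanneuville proved the following counterpart of the theorem of Harris~\cite{Har60} and Kesten~\cite{Kes80} on Bernoulli percolation.

\begin{thm}[Theorem~1.3 of~\cite{RV20}]\label{t.main}
If $p\leq 0$, then a.s.\ every connected component of $\calD_p$ is bounded. If $p>0$, then a.s.\ $\calD_p$ has exactly one unbounded connected component.
\end{thm}

They also showed that large rectangles are very likely to be crossed when $p>0$.

\begin{thm}[Theorem~1.8 of~\cite{RV20}]\label{t.exp}
Given $p>0$ and $\rho>0$, there is $c>0$ such that, for all $R>0$,
\[
\Pro\big[\calD_p\text{ contains a left-right crossing of }[0,\rho R]\times[0,R]\big]\geq 1-e^{-cR}\,.
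\]
\end{thm}

The purpose of this article is to prove these two theorems from textbook facts about Gaussian measures and plane topology, which are listed in Subsection~\ref{ss.inputs}.

To obtain a sharp threshold for a crossing event, one usually has to show that no given region of the plane is likely to decide the event. We avoid this task by considering $N$ integer translates of the event at once. The location that decides a translate has the law of the location that decides the original event, shifted accordingly. Hence, whatever this law may be, a given unit square decides a uniformly chosen translate with probability at most $1/N$. Hypercontractivity and Chebyshev's inequality then show that, once $p$ has been slightly increased, \emph{some} translate occurs with high probability. This is Proposition~\ref{p.sharp}. It is all we need, because a crossing of a moderately shifted rectangle still crosses a shorter and wider one.

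\paragraph{Organization of the paper.} Section~\ref{s.strategy} states three intermediate results, from which Theorems~\ref{t.main} and~\ref{t.exp} are deduced in Section~\ref{s.proofs}. One of the three is geometric and is proved in Section~\ref{s.perco}. The other two come from a single covariance bound and are proved in Section~\ref{s.gauss}.

\paragraph{Related works.} Several proofs of Theorem~\ref{t.main} are available.
\begin{itemize}
\item The original one~\cite{RV20} rests on a KKL inequality for a discretized field. Those of Muirhead and Vanneuville~\cite{MV20} and of Garban and Vanneuville~\cite{GV20} rest on randomized algorithms. All three need a one-arm estimate, which comes from box-crossing estimates at all scales and quasi-independence. Severo~\cite{Sev22} proves sharpness in every dimension by comparison with a truncated and discretized field.
\item Closer to us, Rivera~\cite{Riv21} and Muirhead, Rivera and Vanneuville~\cite{MRV23} use hypercontractivity to bound the variance of the level at which a crossing appears. For this, the corresponding saddle point must be delocalized. In~\cite{Riv21} this is arranged by working on a torus and then returning to the plane. In~\cite{MRV23} it is proved by a Burton-Keane argument in the bulk and a separate argument near the boundary. We borrow from these papers the threshold and its location, and we follow the variance computation of Chatterjee~\cite{Cha14} on which~\cite{MRV23} is based. The delocalization step is what disappears here, together with the analysis of critical points.
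\end{itemize}
These works treat other fields or give finer information, such as bounds on the near-critical window, which we do not try to recover.

Averaging over translations to make influences small is an idea of Benjamini, Kalai and Schramm~\cite{BKS03} in first passage percolation (see also~\cite{AZ13}). Our three-step plan is the one used for the random-cluster model by Duminil-Copin, Raoufi and Tassion~\cite{DRT18}. They too accept a loss in the aspect ratio in order to avoid the torus, by a different averaging, over the length of the rectangle. Among our intermediate results, Proposition~\ref{p.corr} is due to Pitt~\cite{Pit82} and Muirhead~\cite{Mui23}, and Proposition~\ref{p.rsw} is proved by an argument of Tassion~\cite{Tas16}. The recursion of Subsection~\ref{ss.exp} is classical, and appears in this context in~\cite{RV20,MV20}. Our contribution is Proposition~\ref{p.sharp}, and the observation that these short arguments then suffice.

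\section{Proof strategy and intermediate results}\label{s.strategy}

At $p=0$, long rectangles are crossed with probability bounded below along \emph{some} sequence of scales (Proposition~\ref{p.rsw}). By ergodicity, this settles the case $p\leq 0$. For $p>0$, the sharp threshold (Proposition~\ref{p.sharp}) provides one large scale at which the crossing probability is close to $1$. A decoupling inequality (Proposition~\ref{p.corr}) carries this estimate to all larger scales.

\subsection{Classical ingredients}\label{ss.inputs}

We use the following five facts without proof. In the first two, $Z$ and $Z'$ are independent standard Gaussian vectors in $\R^n$, and $Z_t=tZ+\sqrt{1-t^2}\,Z'$ for $t\in[0,1]$.
\begin{itemize}
\item \textit{The covariance identity} (see~\cite{Cha14}, or expand both sides in Hermite polynomials). If $G,H:\R^n\to\R$ are Lipschitz, then
\begin{equation}\label{e.identity}
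\cov\big(G(Z),H(Z)\big)=\int_0^1\E\big[\langle\nabla G(Z),\nabla H(Z_t)\rangle\big]\,dt\,.
\end{equation}
\item \textit{Hypercontractivity} (\cite{Nel73}, or Chapter~5 of~\cite{Jan97}). The operator $H\mapsto\E[H(Z_t)\,|\,Z]$ is a contraction from $L^{1+t}$ to $L^{1+1/t}$ of the Gaussian measure. By H\"older's inequality, any measurable $G,H:\R^n\to[0,1]$ therefore satisfy
\begin{equation}\label{e.hyper}
\E[G(Z)H(Z_t)]\leq\|G(Z)\|_{1+t}\|H(Z)\|_{1+t}\leq\big(\E[G(Z)]\,\E[H(Z)]\big)^{\frac1{1+t}}\,.
\end{equation}
\item \textit{Ergodicity} (Theorem~6.5.4 of~\cite{Adl81}). For a continuous stationary Gaussian field whose covariance tends to $0$ at infinity, every translation invariant event has probability $0$ or $1$.
\item \textit{Intersection of paths.} Two paths in a closed rectangle, whose endpoints alternate along its boundary, intersect.
\item \textit{Duality.} If two open sets $U$ and $V$ cover a closed square, then $U$ contains a left-right crossing of the square or $V$ contains a top-bottom crossing. This is the Hex theorem~\cite{Gal79}, applied on a grid much finer than a Lebesgue number of the cover.
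\end{itemize}
Here and below, a crossing of a rectangle is a continuous path inside it that joins two opposite sides.

\subsection{Thresholds}

\begin{defi}
A \textbf{family} is a non-empty collection $\Gamma$ of non-empty compact subsets of $\R^2$ whose union, called the \textbf{support} of $\Gamma$, is bounded. Its \textbf{threshold} is the random variable
\[
T_\Gamma=\sup_{\gamma\in\Gamma}\,\min_{x\in\gamma}f(x)\,.
\]
A \textbf{copy} of $T_\Gamma$ is the threshold of the image of $\Gamma$ under an isometry of the plane. We write $T(a,b)$ for the threshold of the family of left-right crossings of $[0,a]\times[0,b]$.
\end{defi}

Thus $T_\Gamma>-p$ if and only if some $\gamma\in\Gamma$ lies in $\{f>-p\}$, which is a subset of $\calD_p$. The threshold is measurable, being a $1$-Lipschitz function of $f$ for the supremum norm on the support. All its copies have the same law. The variable $T(a,b)$ is non-increasing in $a$ and non-decreasing in $b$.

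\begin{lem}[Gluing]\label{l.glue}
Let $a>b>0$, let $n\geq1$ be an integer and let $0<\ell\leq b+n(a-b)$. Then $T(\ell,b)$ is at least the minimum of $2n-1$ copies of $T(a,b)$.
\end{lem}
\begin{proof}
Put $u_i=i(a-b)$. Take left-right crossings of $[u_i,u_i+a]\times[0,b]$ for $0\leq i<n$, and top-bottom crossings of $[u_i,u_i+b]\times[0,a]$ for $0<i<n$. The $i$-th vertical crossing meets the horizontal crossings $i-1$ and $i$ inside the square $[u_i,u_i+b]\times[0,b]$, before it leaves this square through the top. So the union of these paths contains a left-right crossing of $[0,u_n+b]\times[0,b]$.
\end{proof}

\subsection{Two correlation inequalities}

\begin{prop}[\cite{Pit82,Mui23}]\label{p.corr}
Let $\Gamma,\Gamma'$ be families whose supports are at distance $d\geq0$. Then
\begin{equation}\label{e.fkg}
\Pro[T_\Gamma>0,\ T_{\Gamma'}>0]\geq\Pro[T_\Gamma>0]\,\Pro[T_{\Gamma'}>0]\,,
\end{equation}
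and, for all $p\in\R$ and $\eps>0$,
\begin{equation}\label{e.decoupling}
\Pro\big[\max(T_\Gamma,T_{\Gamma'})\leq-p-\eps\big]\leq\Pro[T_\Gamma\leq-p]\,\Pro[T_{\Gamma'}\leq-p]+\eps^{-2}e^{-d^2/2}\,.
\end{equation}
\end{prop}

Since $\min(T_\Gamma,T_{\Gamma'})$ is the threshold of $\{\gamma\cup\gamma':\gamma\in\Gamma,\gamma'\in\Gamma'\}$, the FKG inequality~\eqref{e.fkg} extends by induction to any finite number of families.

\subsection{Crossings at infinitely many scales}

\begin{prop}[after~\cite{Tas16}]\label{p.rsw}
We have $\displaystyle\limsup_{R\to+\infty}\Pro[T(9R,R)>0]>0$.
\end{prop}

\subsection{A sharp threshold up to translation}

The next result is the heart of the proof. It makes no assumption on the size or the shape of the family.

\begin{prop}\label{p.sharp}
There is an absolute constant $C$ such that, for every family $\Gamma$, every $p>0$ and every finite set $\Lambda\subset\Z^2$ of cardinality $N\geq2$,
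\[
\Pro[T_\Gamma>0]^2\cdot\Pro\Big[\max_{z\in\Lambda}T_{\Gamma+z}\leq-p\Big]\leq\frac{C}{p^2\log N}\,.
\]
\end{prop}

\section{Proofs of the exponential estimate and of the phase transition}\label{s.proofs}

\subsection{Proof of the exponential estimate}\label{ss.exp}

\begin{proof}[Proof of Theorem~\ref{t.exp}]
Fix $p>0$.

\medskip\noindent\textit{Step 1: one good scale.}
Let $\Gamma$ be the family of left-right crossings of $[0,9R]\times[0,R]$, and let $\Lambda=\Z^2\cap([-R,0]\times[0,R])$, which has more than $R^2$ points. If $z\in\Lambda$, every element of $\Gamma+z$ contains a left-right crossing of $[0,8R]\times[0,2R]$. Proposition~\ref{p.sharp}, applied with $p/2$, thus gives for $R\geq2$:
\[
\Pro[T(9R,R)>0]^2\cdot\Pro[T(8R,2R)\leq-p/2]\leq\frac{2C}{p^2\log R}\,.
\]
By Proposition~\ref{p.rsw}, it follows that
\begin{equation}\label{e.start}
\liminf_{L\to+\infty}\Pro[T(4L,L)\leq-p/2]=0\,.
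\end{equation}

\medskip\noindent\textit{Step 2: a recursion.}
Given $L>0$, define for $k\geq0$:
\[
\ell_k=2^{k+2}L,\quad w_k=\big(2^{k+1}-(3/2)^k\big)L,\quad p_k=(1-2^{-k-1})p,\quad q_k=\Pro[T(\ell_k,w_k)\leq-p_k]\,.
\]
As $w_k\leq\ell_k/2$, Lemma~\ref{l.glue} with $n=3$ gives $\Pro[T(\ell_{k+1},w_k)\leq-p_k]\leq5q_k$. The rectangle $[0,\ell_{k+1}]\times[0,w_{k+1}]$ is crossed as soon as its top or its bottom strip of width $w_k$ is crossed. These two strips are at distance $w_{k+1}-2w_k=(3/2)^kL/2\geq2^{k/2}L/2$. Hence~\eqref{e.decoupling}, with $\eps=p_{k+1}-p_k=2^{-k-2}p$, yields
\begin{equation}\label{e.recursion}
q_{k+1}\leq25q_k^2+4^{k+2}p^{-2}\exp(-2^kL^2/8)\,.
\end{equation}
If $L$ is large enough, the last term is at most $\frac1{100}\exp(-2^{k+1})$ for every $k\geq0$. By~\eqref{e.start}, we can fix such an $L$ for which moreover $q_0\leq\frac1{50e}$. By induction,
\[
q_k\leq\tfrac1{50}\exp(-2^k)\qquad\text{for all }k\geq0\,.
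\]

\medskip\noindent\textit{Step 3: all rectangles.}
Let $\rho>0$ and $R\geq2L$. Choose $k\geq0$ so that $b=2^{k+1}L$ satisfies $b\leq R<2b$. Then $T(\rho R,R)\geq T(2\rho b,b)$, and $\Pro[T(2b,b)\leq-p]\leq q_k\leq e^{-R/(4L)}$. Lemma~\ref{l.glue} with $n=\lceil2\rho\rceil$ gives
\begin{equation}\label{e.exp}
\Pro[T(\rho R,R)\leq-p]\leq2\lceil2\rho\rceil\,e^{-R/(4L)}\,.
\end{equation}
This proves the theorem with any $c\leq1/(8L)$ for $R$ larger than some $R_0$.

For $R\leq R_0$, the crossing probability is at least $c_0=\Pro[f>0\text{ on }[0,\rho R_0]\times\{0\}]$. By continuity, $f$ is positive on a short enough segment with positive probability, so $c_0>0$ by~\eqref{e.fkg}. Since $1-e^{-cR}\leq cR_0$, it suffices to require also that $c\leq c_0/R_0$.
\end{proof}

\subsection{Proof of the phase transition}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The annulus $[-2R,2R]^2\setminus\left]-R,R\right[^2$ is the union of four $4R\times R$ rectangles. Let $\Circ_p(R)$ be the event that each of them is crossed lengthwise in $\{f>-p\}$. On this event, $\{f>-p\}$ contains a circuit that lies in the annulus and surrounds $\left]-R,R\right[^2$.

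\medskip\noindent\textit{The case $p\leq0$.}
By~\eqref{e.fkg}, $\Pro[\Circ_0(R)]\geq\Pro[T(9R,R)>0]^4$. By Proposition~\ref{p.rsw}, this is bounded away from $0$ along a sequence $R_n\to+\infty$. So, with positive probability, infinitely many of the events $\Circ_0(R_n)$ occur, and then every bounded set is surrounded by a circuit in $\{f>0\}$. This last event is translation invariant, so it has probability $1$. Applying this to $-f$, we find that a.s.\ every bounded set is surrounded by a circuit disjoint from $\calD_0$. Hence all the components of $\calD_p\subseteq\calD_0$ are bounded.

\medskip\noindent\textit{The case $p>0$.}
By~\eqref{e.exp} with $\rho=4$ and the Borel-Cantelli lemma, there is a.s.\ a $k_0$ such that $\Circ_p(2^k)$ and $\{T(2^{k+2},2^k)>-p\}$ occur for all $k\geq k_0$. Let $\sigma_k\subset\calD_p$ be a circuit given by the first event. The crossing given by the second one runs from $[-2^k,2^k]^2$ to the boundary of $[-2^{k+2},2^{k+2}]^2$, so it meets both $\sigma_k$ and $\sigma_{k+1}$. All the $\sigma_k$, $k\geq k_0$, therefore lie in a single component of $\calD_p$, which is unbounded. Any unbounded component meets $\sigma_k$ for $k$ large, so it coincides with this one.
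\end{proof}

\section{Percolation arguments: the proof of Proposition~\ref{p.rsw}}\label{s.perco}

This section follows Section~2 of~\cite{Tas16}. For $s>0$ and a non-empty interval $I\subseteq[-s,s]$, let $H_s(I)$ be the event that $\{f>0\}$ contains a left-right crossing of $Q_s=[-s,s]^2$ that ends in $\{s\}\times I$.

\begin{lem}\label{l.alpha}
For every $s>0$, we have $\Pro[T(s,s)>0]\geq1/2$, and there is $\alpha(s)\in[0,s]$ such that both $H_s([0,\alpha(s)])$ and $H_s([\alpha(s),s])$ have probability at least $1/8$.
\end{lem}
\begin{proof}
Write $T=T(s,s)$. The field $g=f-f(0)\kappa$ is independent of $f(0)$. Given $g$, the threshold $T$ is a strictly increasing function of $f(0)$, because $\kappa$ has a positive minimum on the square. Hence $\Pro[T=0]=0$. Duality for $U=\{f>0\}$ and $V=\{f<\eps\}$, combined with the symmetries of $f$, gives $\Pro[T>0]+\Pro[T>-\eps]\geq1$. Letting $\eps\downarrow0$ proves the first claim.

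By reflection, $\Pro[H_s([0,s])]\geq1/4$. Therefore the sets
\[
\big\{a\in[0,s]:\Pro[H_s([0,a])]\geq\tfrac18\big\}\quad\text{and}\quad\big\{a\in[0,s]:\Pro[H_s([a,s])]\geq\tfrac18\big\}
\]
are non-empty and cover $[0,s]$. If they are closed, they intersect, and we are done. So let $a_n\to a$, with each $a_n$ in the first set. With probability at least $1/8$, infinitely many of the events $H_s([0,a_n])$ occur. In that case, either $H_s([0,a])$ occurs, or there are crossings in $\{f>0\}$ whose endpoints tend to $(s,a)$. In the latter situation $f(s,a)\geq0$, so a.s.\ $f(s,a)>0$, and one of these crossings can be prolonged along the side of $Q_s$ up to $(s,a)$. Thus $\Pro[H_s([0,a])]\geq1/8$. The second set is closed for the same reason.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.rsw}]
There are arbitrarily large $s$ such that
\begin{equation}\label{e.good}
\alpha(3s/2)\leq2\alpha(s)\,.
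\end{equation}
Otherwise, some $s$ would satisfy $\alpha(s)>0$ and $(3/2)^ks\geq\alpha((3/2)^ks)\geq2^k\alpha(s)$ for all $k$, which is impossible.

Fix $s$ satisfying~\eqref{e.good}, and write $\alpha=\alpha(s)$, $\beta=\alpha(3s/2)$. By Lemma~\ref{l.alpha}, symmetry and~\eqref{e.fkg}, with probability at least $8^{-7}$ the set $\{f>0\}$ contains the following seven paths (see Figure~\ref{f.rsw}):
\begin{itemize}
\item a top-bottom crossing of $Q_s$;
\item for each of the four segments $\{\pm s\}\times[\alpha,s]$ and $\{\pm s\}\times[-s,-\alpha]$, a left-right crossing of $Q_s$ with an endpoint in that segment;
\item a left-right crossing $\gamma$ of $Q_{3s/2}+(-s/2,-\beta/2)$ with an endpoint in $\{s\}\times[-\beta/2,\beta/2]$;
\item a left-right crossing $\gamma'$ of $Q_{3s/2}+(s/2,-\beta/2)$ with an endpoint in $\{-s\}\times[-\beta/2,\beta/2]$.
\end{itemize}
The union $X$ of the first five paths is path-connected. In particular it contains a path in $Q_s$ from $\{s\}\times[\alpha,s]$ to $\{s\}\times[-s,-\alpha]$. Since $0\leq\beta\leq3s/2$, this path and $\gamma$ both lie in the rectangle $[-2s,s]\times[-9s/4,3s/2]$. Since $\beta/2\leq\alpha$, they either share an endpoint or have endpoints that alternate along its boundary. So $\gamma$ meets $X$, and likewise $\gamma'$ meets $X$.

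It follows that $\gamma\cup X\cup\gamma'$ contains a left-right crossing of $[-2s,2s]\times[-9s/4,3s/2]$. With $R=15s/4$, we have shown that $\Pro[T(16R/15,R)>0]\geq8^{-7}$. Lemma~\ref{l.glue} with $n=120$ and~\eqref{e.fkg} now give $\Pro[T(9R,R)>0]\geq8^{-7\cdot239}$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\draw[dashed] (-2,-1.8) rectangle (2,1.2);
\draw (-1,-1) rectangle (1,1);
\foreach \x in {-1,1}{\draw[line width=2.2pt] (\x,.5)--(\x,1) (\x,-.5)--(\x,-1);}
\draw[thick] plot[smooth] coordinates {(-1,.8) (-.4,.55) (0,0) (.4,-.55) (1,-.8)};
\draw[thick] plot[smooth] coordinates {(-1,-.8) (-.4,-.55) (0,0) (.4,.55) (1,.8)};
\draw[thick,blue] plot[smooth] coordinates {(-2,-1.1) (-1,-1.45) (.2,-1.2) (.6,-.3) (1,-.1)};
\draw[thick,red] plot[smooth] coordinates {(2,.6) (1.1,1.08) (-.2,1.03) (-.6,.3) (-1,.1)};
\node at (0,-.5) {$X$};
\node[blue] at (-1.55,-1.05) {$\gamma$};
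\node[red] at (1.55,.6) {$\gamma'$};
\end{tikzpicture}
\caption{The set $X$ joins the four thick segments inside $Q_s$, so neither $\gamma$ nor $\gamma'$ can avoid it.}\label{f.rsw}
\end{figure}

\section{A covariance bound: the proof of Propositions~\ref{p.corr} and~\ref{p.sharp}}\label{s.gauss}

Nothing from Sections~\ref{s.proofs} and~\ref{s.perco} is used here. Let $f'$ be an independent copy of $f$, and put $f_t=tf+\sqrt{1-t^2}\,f'$. For $a\in\R$ and $\eps>0$, let $\varphi_{a,\eps}$ be the continuous function that equals $0$ on $\left]-\infty,a\right]$, equals $1$ on $\left[a+\eps,+\infty\right[$, and is affine in between.

Call a family \textbf{finite} if its support is finite. Given any family $\Gamma$, we obtain a finite family $\Gamma_n$ by rounding the coordinates of all points down to multiples of $1/n$. As $f$ is uniformly continuous on bounded sets, we have
\begin{equation}\label{e.approx}
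T_{\Gamma_n+z}\underset{n\to+\infty}{\longrightarrow}T_{\Gamma+z}\quad\text{a.s., for every }z\in\R^2\,.
\end{equation}
Our bounds for finite families will not depend on the number of points, so they will pass to the limit by dominated convergence.

If $\Gamma$ is finite, then a.s.\ $f$ takes distinct values on its support, because $\kappa(x)<1$ for $x\neq0$. There is then a unique point $S_\Gamma(f)$ of the support at which $f$ equals $T_\Gamma$. We call it the \textbf{location} of the threshold.

\begin{lem}\label{l.cov}
If $\Gamma,\Gamma'$ are finite families and $\varphi=\varphi_{a,\eps}$, then
\[
0\leq\cov\big(\varphi(T_\Gamma),\varphi(T_{\Gamma'})\big)\leq\eps^{-2}\int_0^1\E\big[\kappa\big(S_\Gamma(f)-S_{\Gamma'}(f_t)\big)\big]\,dt\,.
\]
\end{lem}
\begin{proof}
On the union of the two supports, we may represent the fields as $f(x)=\langle v_x,Z\rangle$ and $f_t(x)=\langle v_x,Z_t\rangle$, with deterministic vectors such that $\langle v_x,v_y\rangle=\kappa(x-y)$. Then $\varphi(T_\Gamma)$ is a Lipschitz function of $Z$. The location $S_\Gamma(f)$ depends only on the order of the values $f(x)$, so it is constant near almost every $Z$. Hence, almost everywhere,
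\[
\nabla\big(\varphi(T_\Gamma)\big)=\varphi'(T_\Gamma)\,v_{S_\Gamma(f)}\,,
\]
and similarly for $\Gamma'$. Insert this in~\eqref{e.identity}, and use $0\leq\varphi'\leq1/\eps$ and $\kappa\geq0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.corr}}

\begin{proof}
By Lemma~\ref{l.cov} and~\eqref{e.approx}, any two families whose supports are at distance $d$ satisfy
\[
0\leq\cov\big(\varphi_{a,\eps}(T_\Gamma),\varphi_{a,\eps}(T_{\Gamma'})\big)\leq\eps^{-2}e^{-d^2/2}\,.
\]
The lower bound with $a=0$ gives~\eqref{e.fkg}, since $\varphi_{0,\eps}(u)\to\un_{\{u>0\}}$ as $\eps\downarrow0$. The covariance does not change if $\varphi_{a,\eps}$ is replaced by $1-\varphi_{a,\eps}$ in both arguments. So the upper bound with $a=-p-\eps$ gives~\eqref{e.decoupling}, since then $\un_{\{u\leq-p-\eps\}}\leq1-\varphi_{a,\eps}(u)\leq\un_{\{u\leq-p\}}$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.sharp}}

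\begin{proof}
Let $\varphi=\varphi_{-p,p}$ and
\[
F=\frac1N\sum_{z\in\Lambda}\varphi(T_{\Gamma+z})\,.
\]
By stationarity, $\E[F]\geq\Pro[T_\Gamma>0]$. Moreover, $F=0$ exactly when $\max_{z\in\Lambda}T_{\Gamma+z}\leq-p$. Since $\E[F]^2\,\Pro[F=0]\leq\var(F)$, it suffices to prove that
\begin{equation}\label{e.var}
\var(F)\leq\frac{C}{p^2\log N}\,.
\end{equation}
By~\eqref{e.approx}, we may assume for this that $\Gamma$ is finite.

For $x\in\Z^2$, let $B_x=x+\left[0,1\right[^2$, and consider the proportion of translates whose threshold is located in $B_x$:
\[
\mu_x(f)=\frac1N\,\#\{z\in\Lambda:S_{\Gamma+z}(f)\in B_x\}\,,\qquad m_x=\E[\mu_x(f)]\,.
\]
Clearly $\sum_xm_x=1$. By stationarity, $S_{\Gamma+z}(f)$ has the law of $S_\Gamma(f)+z$. As the squares $B_{x-z}$, $z\in\Lambda$, are disjoint, we get
\begin{equation}\label{e.spread}
m_x=\frac1N\sum_{z\in\Lambda}\Pro[S_\Gamma(f)\in B_{x-z}]\leq\frac1N\,.
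\end{equation}
Let $\bar\kappa(x)$ be the maximum of $\kappa$ on $x+[-1,1]^2$, and let $C_0=\sum_{x\in\Z^2}\bar\kappa(x)<+\infty$. Summing Lemma~\ref{l.cov} over all pairs of translates gives
\[
\var(F)\leq\frac1{p^2}\int_0^1\sum_{x,y\in\Z^2}\bar\kappa(x-y)\,\E[\mu_x(f)\mu_y(f_t)]\,dt\,.
\]
Each $\mu_x$ takes values in $[0,1]$ and depends on finitely many values of the field. So~\eqref{e.hyper} applies, and together with~\eqref{e.spread} it yields
\[
\E[\mu_x(f)\mu_y(f_t)]\leq(m_xm_y)^{\frac1{1+t}}\leq N^{-\frac{1-t}{1+t}}\sqrt{m_xm_y}\leq N^{-\frac{1-t}2}\,\frac{m_x+m_y}2\,.
\]
Consequently,
\[
\var(F)\leq\frac{C_0}{p^2}\int_0^1N^{-\frac{1-t}2}\,dt\leq\frac{2C_0}{p^2\log N}\,,
\]
which is~\eqref{e.var}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{t.main} applies to every a.s.\ continuous, centered, stationary Gaussian field of variance $1$ whose covariance has the symmetries of the square and satisfies $0\leq\kappa(x)\leq A|x|^{-6}$ for some $A$ (the exponent is not optimized). We still have $\kappa(x)<1$ for $x\neq0$, since $\kappa$ would otherwise be periodic. Two changes are needed. In Lemma~\ref{l.alpha}, replace $f(0)$ by the integral of $f$ over the square, which has positive covariance with $f(x)$ at each point of the square. In~\eqref{e.decoupling}, replace $e^{-d^2/2}$ by $Ad^{-6}$. As $4\cdot(2/3)^6<1/2$, the error term in~\eqref{e.recursion} is then at most $2^{-k}/400$ for $L$ large, and the induction gives $q_k\leq2^{-k}/100$. The bound~\eqref{e.exp} becomes $O(1/R)$, which is still summable over dyadic scales.
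\end{remark}

\end{document}
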